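\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A^{\pi}}
\newcommand{\K}{\mathbb K}
\newcommand{\kk}{\mathbf k}
\newcommand{\bb}{\mathbf b}
\newcommand{\BB}{\mathbf B}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pa}{\mathrm p}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathrm{top}}
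\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Dim}{Dim}

\begin{document}

\title[A short proof of the supercategorification theorem]
{A short proof of the supercategorification theorem for quantum Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B37, 16G99, 18N25}
\keywords{categorification, quiver Hecke superalgebras, cyclotomic quotients}

\begin{abstract}
We give a short proof of the theorem of Kang, Kashiwara and Oh which identifies the
Grothendieck groups of supermodules over quiver Hecke superalgebras and their cyclotomic
quotients. The exactness of cyclotomic induction, previously the hardest step, is obtained
by comparing the ranks of two free modules over a polynomial ring in one variable. The only
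results on these superalgebras that we quote are the basis theorem and the description of the
rank one case as a matrix algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Quiver Hecke algebras were defined by Khovanov and Lauda \cite{KL09,KL11} and by Rouquier
\cite{Rou08} in order to categorify the negative half of a quantum group. That their cyclotomic
quotients categorify the integrable highest weight modules was conjectured in \cite{KL09}, and
proved by Kang and Kashiwara \cite{KK12} and by Webster \cite{Web17}. The super analogues
$R(\beta)$ and $R^\La(\beta)$ of these algebras are due to Kang, Kashiwara and Tsuchioka
\cite{KKT16}. Hill and Wang \cite{HW15} introduced a parameter $\pi$ with $\pi^2=1$ to record the
parity shift, and treated $R(\beta)$ under a parity condition on the Cartan datum.

The general result is due to Kang, Kashiwara and Oh \cite[Theorem 8.14 and Corollary 8.15]{KKO14}.
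Fix any Cartan superdatum and a dominant integral weight $\La$, and put
$\A=\Z[q^{\pm1},\pi]/(\pi^2-1)$. Let $\U$ be the associated quantum algebra and $\V(\La)$ its
integrable highest weight module. Write $\Proj$ and $\Rep$ for the categories of finitely generated
projective and of finite-dimensional graded supermodules. The result reads as follows
(Theorem~\ref{thm:main}).

\begin{enumerate}
\item[(a)] Induction and restriction define $\U_{\A}$-module structures for which
\[
[\Proj(R^\La)]\simeq\V_{\A}(\La),\qquad [\Rep(R^\La)]\simeq\V_{\A}(\La)^\vee .
\]
\item[(b)] As modules over the lower and upper forms of the quantum boson algebra,
\[
[\Proj(R)]\simeq\U^-_{\A},\qquad [\Rep(R)]\simeq(\U^-_{\A})^\vee .
\]
\item[(c)] These $\A$-modules are free, and the simple supermodules give strong perfect bases.
\end{enumerate}

The proof in \cite{KKO14} has three parts. The first, imported from \cite{KKO13}, is the exactness
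of the cyclotomic induction functor $F_i$, together with natural isomorphisms relating $E_iF_j$ to
$F_jE_i$. As in \cite{KK12}, one writes $F_iM$ as the cokernel of a morphism between two induced
modules. To show that this morphism is injective, one builds a morphism in the opposite direction
out of intertwiners and computes the composite, which takes a long calculation with skew
polynomials. The second part is the complete reducibility of integrable $\U$-modules, which
rests on \cite{BKM98} and several changes of parameters. The third is a characterization of
$\V_{\A}(\La)^\vee$ through the perfect bases of \cite{BK07}. In the even case there are other
approaches, by an action of the Kac-Moody $2$-category \cite{Web17}, by dg-enhancements
\cite{NV22} and, in type $A$, by branching rules \cite{Vaz13}. Lauda and Vazirani \cite{LV11}
identified the Grothendieck group as a module over half of the quantum group without proving
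exactness.

Our main observation is that the intertwiners are not needed. If $M$ is finite-dimensional, then
the source and the target of the Kang-Kashiwara morphism are free modules \emph{of the same finite
rank} over a polynomial ring in one variable. The cokernel $F_iM$ is finite-dimensional, so the
morphism is injective. This gives both the exactness of $F_i$ and the character of $F_iM$
(Theorem~\ref{thm:key}). No sign has to be determined, and we do not even check that the morphism
is a module homomorphism. The character formula says that the obvious map from the free algebra on
the $f_i$ to $[\Proj(R^\La)]$ commutes with the $e_i$. It then remains to show that this map is
onto and that $\V(\La)$ has no singular vectors below the top. We prove both facts directly. Thus
we use neither natural isomorphisms between $E_iF_j$ and $F_jE_i$ (which are not part of the
theorem, and which we do not reprove), nor a categorical Serre relation, nor the uniqueness theory
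of perfect bases, nor a limit over $\La$.

We have not seen the rank argument elsewhere. The other ideas have known sources. The
presentation of $F_iM$ is that of \cite{KK12,KKO13}. Section~\ref{sec:perfect} is a shortened form
of the argument of \cite[\S3.2]{KL09}, which goes back to Grojnowski, Vazirani and Kleshchev (see
\cite{Kle05}). Section~\ref{sec:V} follows the strategy of Gabber and Kac \cite{GK81}, using
Lusztig's quantum Casimir operator \cite[Chapter 6]{Lus93}; see \cite{BKM98,CHW13,KKO14} for super
versions, and \cite{Fan11} for the related use of the full twist to locate defining relations.
Apart from general facts on graded algebras, the proof relies only on
Propositions~\ref{prop:PBW} and~\ref{prop:NH}.

\section{Preliminaries}\label{sec:prelim}

Fix a \emph{Cartan superdatum}. It consists of a generalized Cartan matrix $(a_{ij})_{i,j\in I}$, a
weight lattice $\mathrm P$ with linearly independent simple roots $\al_i$ and with coroots $h_i$
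such that $\langle h_i,\al_j\rangle=a_{ij}$, positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$, and
a parity function $\pa\colon I\to\{0,1\}$ such that $a_{ij}$ is even whenever $\pa(i)=1$. Put
$\mathrm Q^+=\sum_i\Z_{\ge0}\al_i$. For $\beta\in\mathrm Q^+$ of height $|\beta|=n$, let $I^\beta$
be the set of words $\nu\in I^n$ with $\sum_k\al_{\nu_k}=\beta$.

Let $\K=\Q(q)[\pi]/(\pi^2-1)$. This is the product of two copies of $\Q(q)$, corresponding to
$\pi=\pm1$. The elements $q^a\pi^\epsilon$ are called \emph{monomials}. Set
\[
q_i=q^{d_i},\qquad \pi_i=\pi^{\pa(i)},\qquad t_i=q_i^2\pi_i,\qquad
\theta_{ij}=\pi^{\pa(i)\pa(j)}q_i^{-a_{ij}},
\]
and $\theta_i(\sum_jk_j\al_j)=\prod_j\theta_{ij}^{k_j}$. Then $\theta_{ij}=\theta_{ji}$,
$\theta_{ii}=t_i^{-1}$ and $\theta_{ij}^2=t_i^{-a_{ij}}$. Put
$[m]_i=q_i^{1-m}(1+t_i+\dots+t_i^{m-1})$ and $[m]_i!=[1]_i\cdots[m]_i$. For an element $y_i$
indexed by $i$, write $y_i^{\{m\}}=y_i^m/[m]_i!$. For $i\ne j$ and $b=1-a_{ij}$, set
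\[
S_{ij}(y)=\sum_{k=0}^{b}\bigl(-\pi^{\pa(i)\pa(j)}\bigr)^k\pi_i^{k(k-1)/2}\,
y_i^{\{b-k\}}y_jy_i^{\{k\}}.
\]

\begin{definition}[\cite{KKO14}]
The $\K$-algebra $\U$ has generators $e_i,f_i,K_i^{\pm1}$ and relations
\begin{gather*}
K_iK_j=K_jK_i,\qquad K_ie_jK_i^{-1}=t_i^{a_{ij}}e_j,\qquad K_if_jK_i^{-1}=t_i^{-a_{ij}}f_j,\\
e_if_j-\theta_{ij}f_je_i=\delta_{ij}\frac{1-K_i}{1-t_i},\qquad S_{ij}(e)=S_{ij}(f)=0\quad(i\ne j).
\end{gather*}
For a dominant weight $\La$, put $\La_i=\langle h_i,\La\rangle$. The $\U$-module $\V(\La)$ is
generated by a vector $v$ subject to $e_iv=0$, $K_iv=t_i^{\La_i}v$ and $f_i^{\La_i+1}v=0$.
The \emph{quantum boson algebra} $\mathcal B$ has generators $e_i',f_i$ and relations
$e_i'f_j=\theta_{ij}f_je_i'+\delta_{ij}$ and $S_{ij}(e')=S_{ij}(f)=0$.
\end{definition}

Let $\U^-\subset\U$ be the subalgebra generated by the $f_i$. The $\A$-subalgebras $\U_{\A}$,
$\U^-_{\A}$, $\mathcal B^{\rm low}_{\A}$ and $\mathcal B^{\rm up}_{\A}$ are generated respectively by
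\[
\{e_i^{\{m\}},f_i^{\{m\}},K_i^{\pm1}\},\qquad \{f_i^{\{m\}}\},\qquad
\{e_i',f_i^{\{m\}}\},\qquad \{(e_i')^{\{m\}},f_i\},
\]
and $\V_{\A}(\La)=\U_{\A}v$. Only the integers $\La_i$ will matter. We therefore call any family
$\La\in\Z_{\ge0}^I$ \emph{finite}, and treat it as a dominant weight.

\begin{definition}[\cite{BK07,KKO14}]
Let locally nilpotent operators $e_i$ act on a weight-graded $\K$-module, and put
$\eps_i(u)=\max\{m\mid e_i^mu\ne0\}$. A basis $\BB$ of weight vectors is a \emph{strong perfect
basis} if the following holds for all $u\in\BB$ and $i\in I$ with $m=\eps_i(u)>0$. There is a
unique $\tilde e_iu\in\BB$ such that $e_iu-c\,\tilde e_iu\in\Ker e_i^{m-1}$ for some
$c\in\K^\times$; the scalar $c$ is a monomial times $[m]_i$; and $u$ is determined by $m$ and
$\tilde e_iu$.
\end{definition}

\section{The modules $\V(\La)$ and $\U^-$}\label{sec:V}

In this section we construct $\V(\La)$ and $\U^-$ as quotients of a free algebra, and show that
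their only singular vectors are the obvious ones.

\subsection{The free algebra}
Let $\F=\bigoplus_{\beta\in\mathrm Q^+}\F_\beta$ be the free $\K$-algebra on the $f_i$. The
elements $f_\nu=f_{\nu_n}\cdots f_{\nu_1}$ $(\nu\in I^\beta)$ form a basis of $\F_\beta$. Let
$\nu\setminus k$ be the word $\nu$ with its $k$-th letter deleted, and define
\begin{equation}\label{eq:der}
\partial_if_\nu=\sum_{k:\,\nu_k=i}\Bigl(\prod_{l>k}\theta_{i\nu_l}\Bigr)f_{\nu\setminus k},\qquad
\partial_i^*f_\nu=\sum_{k:\,\nu_k=i}\Bigl(\prod_{l<k}\theta_{i\nu_l}\Bigr)f_{\nu\setminus k}.
\end{equation}
We have $\partial_i^*(yz)=y\,\partial_i^*z+\theta_i(\gamma)(\partial_i^*y)z$ for $z\in\F_\gamma$,
and reversal of words interchanges $\partial_i$ and $\partial_i^*$. The bilinear form
\[
(f_\nu,f_\mu)=\sum_{w\in\mathfrak S_n,\ w\nu=\mu}\ \prod_{k<l,\ w(k)>w(l)}\theta_{\nu_k\nu_l}
\]
is symmetric, distinct weight spaces are orthogonal, and
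\begin{equation}\label{eq:adj}
(f_iy,z)=(y,\partial_iz),\qquad (yf_i,z)=(y,\partial_i^*z).
\end{equation}

\begin{lemma}\label{lem:serre}
Reversal of words multiplies $S_{ij}=S_{ij}(f)$ by a unit, and
$\partial_kS_{ij}=\partial_k^*S_{ij}=0$ for all $k\in I$.
\end{lemma}

\begin{proof}
Let $b=1-a_{ij}$. The first assertion follows from $\pi_i^{b-1}=1$, so it suffices to treat
$\partial_k^*$. Put $y_0=f_j$ and $y_{m+1}=f_iy_m-\theta_{ij}t_i^{-m}y_mf_i$. Since
$\theta_{ij}t_i^{-m}=\pi^{\pa(i)\pa(j)}\pi_i^mq_i^{b-1-2m}$, the $q$-binomial theorem gives
$y_b=[b]_i!\,S_{ij}$. By induction on $m$, the Leibniz rule gives $\partial_k^*y_m=0$ for $k\neq j$ and
$\partial_j^*y_m=\prod_{r=0}^{m-1}(1-t_i^{-a_{ij}-r})f_i^m$. The product vanishes for $m=b$.
\end{proof}

Hence $\partial_i$, $\partial_i^*$, reversal and the form descend to the quotient $U^-$ of $\F$ by
the two-sided ideal generated by the $S_{ij}$.

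Now let $\La\in(\Z_{\ge0}\cup\{\infty\})^I$, with the conventions $t_i^\infty=0$ and
$f_i^\infty=0$. We write $\La=\infty$ if all entries are infinite. Define operators on $\F$ by
\begin{equation}\label{eq:D}
D_i=\partial_i-t_i^{\La_i}\theta_i(\beta-\al_i)\,\partial_i^*,\qquad
K_i=t_i^{\La_i}\theta_i(\beta)^2\qquad\text{on }\F_\beta .
\end{equation}
Regarding $f_j$ as left multiplication, we read off from \eqref{eq:der} that
\begin{equation}\label{eq:comm}
D_if_j=\theta_{ij}f_jD_i+\delta_{ij}(1-K_i).
\end{equation}
Consequently, if $D_iu=0$ and $K_iu=t_i^cu$ with $c\in\Z$, then
\begin{equation}\label{eq:rank1}
D_if_i^mu=(1+t_i^{-1}+\dots+t_i^{1-m})(1-t_i^{c-m+1})f_i^{m-1}u .
\end{equation}
It follows that $D_i$ and $K_i$ act on
\[
V(\La)=U^-\Big/\sum_jU^-f_j^{\La_j+1}=\bigoplus_{\beta\in\mathrm Q^+}V(\La)_\beta .
\]
We denote the image of $1$ by $v$. Let $y\mapsto y^+$ be the anti-homomorphism
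$\F\to\End V(\La)$ with $f_i^+=D_i$. Moving $f_i$ to the left by \eqref{eq:comm}, and using
$K_iD_j=\theta_{ij}^{-2}D_jK_i$, we obtain for $y\in\F_\gamma$
\begin{equation}\label{eq:plus}
y^+f_i=\theta_i(\gamma)f_iy^++(\partial_iy)^+-\theta_i(\gamma-\al_i)^{-1}(\partial_i^*y)^+K_i .
\end{equation}
By Lemma~\ref{lem:serre}, $S_{jk}^+$ commutes with every $f_i$ up to a scalar. It kills $v$, so it
is zero. Thus $y^+$ is defined for $y\in U^-$.

If $\La$ is finite, we put $e_i=(1-t_i)^{-1}D_i$, both on $\F$ and on $V(\La)$. The preceding
relations make $V(\La)$ a $\U$-module in which $v$ satisfies the relations of $\V(\La)$. Since
$\V(\La)$ is spanned by the $f_\nu v$, we conclude that $V(\La)=\V(\La)$. Taking all $\La_i$ large
shows that $U^-=\U^-$. If $\La=\infty$, we put $e_i=D_i=\partial_i$. Then $V(\infty)=\U^-$ is a
$\mathcal B$-module on which $e_i'$ acts as $e_i$.

\subsection{Singular vectors}

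\begin{lemma}\label{lem:dom}
If $\La_i<\infty$ and a nonzero $u\in V(\La)_\beta$ satisfies $D_iu=0$, then
$\langle h_i,\beta\rangle\le\La_i$.
\end{lemma}

\begin{proof}
Repeated use of $S_{ij}=0$ gives $f_i^Nf_j\in U^-f_i^{N+a_{ij}}$ for $j\ne i$ and $N\ge-a_{ij}$.
Hence $f_i$ is locally nilpotent on $V(\La)$. If $m\ge1$ is minimal with $f_i^mu=0$, then
\eqref{eq:rank1} gives $\La_i-\langle h_i,\beta\rangle=m-1$.
\end{proof}

\begin{theorem}\label{thm:sing}
The form on $U^-$ is non-degenerate. Moreover, if $\La$ is finite or $\La=\infty$, then a vector
$u\in V(\La)_\beta$ with $\beta\ne0$ that is killed by all $D_i$ is zero.
\end{theorem}

\begin{proof}
We may fix $\pi=\pm1$ and work over the field $\Q(q)$. On $U^-_\beta$, let $\sigma$ be reversal
multiplied by $s_\beta=(-1)^{|\beta|}\prod_{k<l}\theta_{\nu_k\nu_l}$, where $\nu$ is any word in
$I^\beta$. For $y\in U^-_\gamma$ we have
\begin{equation}\label{eq:sigma}
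\sigma(f_iy)=-\theta_i(\gamma)\,\sigma(y)f_i,\qquad \sigma(yf_i)=-\theta_i(\gamma)\,f_i\sigma(y).
\end{equation}
On $U^-_\beta$ we have
\[
\sigma^2=s_\beta^2=q^{c(\beta)},\qquad
c(\beta)=\sum_kd_{\nu_k}\bigl(2-\langle h_{\nu_k},\beta\rangle\bigr).
\]

Suppose that the form is non-degenerate in all heights less than $n$. For $k<n$, let $\{y\}$ and
$\{y^\vee\}$ be dual homogeneous bases of the part of $U^-$ of height $k$. Define operators on
$V(\La)$ by
\[
\Omega_k=\sum_y\sigma(y)\,(y^\vee)^+,\qquad T_{i,k}=\sum_y\sigma(f_iy)\,(y^\vee)^+,
\]
with $\Omega_{-1}=T_{i,-1}=0$. If $\{z\}$ and $\{z^\vee\}$ are the bases in height $k-1$, then
\eqref{eq:adj} gives $\sum y\otimes\partial_iy^\vee=\sum f_iz\otimes z^\vee$ and
$\sum y\otimes\partial_i^*y^\vee=\sum zf_i\otimes z^\vee$. So \eqref{eq:plus} and
\eqref{eq:sigma} yield $\Omega_kf_i=-T_{i,k}+T_{i,k-1}+f_i\Omega_{k-1}K_i$. Writing
$\Omega_{<n}=\sum_{k<n}\Omega_k$, we get
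\begin{equation}\label{eq:cas}
\Omega_{<n}f_i=f_i\Omega_{<n-1}K_i-T_{i,n-1}.
\end{equation}
Note that $\Omega_{<n}u=u$ whenever all $D_i$ kill $u$.

\smallskip
(i) Let $\La=\infty$. Suppose that $u\in U^-_\beta$ is a nonzero element of the radical with
$n=|\beta|$ minimal. Then $\partial_iu=\partial_i^*u=0$ for all $i$ by \eqref{eq:adj}. Here
$K_i=0$, and $y^+z=(y,z)$ when $y$ and $z$ have the same height. Hence \eqref{eq:cas} gives
$\Omega_{<n}f_iz=-\sigma(f_iz)$ for $z$ of height $n-1$. Therefore $u=\Omega_{<n}u=-\sigma(u)$,
which forces $c(\beta)=0$.

On the other hand, $u\notin U^-f_i$ for each $i$. Indeed, if $u=yf_i^m$ with $m\ge1$, then
\[
0=(\partial_i^*u)f_i=(1+t_i^{-1}+\dots+t_i^{1-m})\,u+t_i^{-m}(\partial_i^*y)f_i^{m+1},
\]
so $u\in U^-f_i^{m+1}$, and iterating gives $u=0$. Now $U^-/U^-f_i$ is the module attached to the
family with $i$-th entry $0$ and all other entries $\infty$. Applying Lemma~\ref{lem:dom} to the
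image of $u$ in it, we get $\langle h_i,\beta\rangle\le0$ for all $i$. Thus $c(\beta)>0$, a
contradiction. So the form is non-degenerate, and the assertion for $\La=\infty$ follows from
\eqref{eq:adj}.

\smallskip
(ii) Let $\La$ be finite. By (i), the locally finite sum $\Omega=\sum_k\Omega_k$ is defined. We
have $\Omega v=v$, and $\Omega f_i=f_i\Omega K_i$ by \eqref{eq:cas}. So $\Omega$ acts on
$V(\La)_\beta$ by the scalar
\[
s_\beta^2\prod_kt_{\nu_k}^{\La_{\nu_k}}=\pm q^{N},\qquad
N=\sum_kd_{\nu_k}\bigl(2+2\La_{\nu_k}-\langle h_{\nu_k},\beta\rangle\bigr).
\]
If a nonzero $u\in V(\La)_\beta$ with $\beta\ne0$ were killed by all $D_i$, we would have $N>0$ by
Lemma~\ref{lem:dom}. This contradicts $\Omega u=u$.
\end{proof}

For finite $\La$, the anti-involution of $\U$ that exchanges $e_i$ with $f_i$ and fixes $K_i$ gives,
in the usual way, a symmetric form on $\V(\La)$ with $(v,v)=1$ for which $e_i$ and $f_i$ are
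adjoint. It is non-degenerate, because a vector of minimal height in its radical would be killed by
all $e_i$. The dual forms $\V_{\A}(\La)^\vee$ and $(\U^-_{\A})^\vee$ consist of the vectors whose
pairings with $\V_{\A}(\La)$ and $\U^-_{\A}$, respectively, lie in $\A$.

\section{Quiver Hecke superalgebras and supercategorification}

\subsection{Definitions}
Let $\kk=\bigoplus_{n\ge0}\kk_n$ be a commutative graded ring, placed in even parity. We assume, as
in \cite{KKO14}, that $\kk_0$ is a field of characteristic $\ne2$ and that each $\kk_n$ is
finite-dimensional over it. An element of $\Z$-degree $a$ and parity $\epsilon$ is said to have
\emph{degree} $q^a\pi^\epsilon$, and $\Dim$ denotes the corresponding graded dimension over $\kk_0$.

Put $\cQ_{ii}=0$. For $i\ne j$, choose $\cQ_{ij}(x_1,x_2)=\sum c_{ij}^{rs}x_1^rx_2^s$ with
$c_{ij}^{rs}=c_{ji}^{sr}\in\kk$ of $\Z$-degree $-2(d_ia_{ij}+rd_i+sd_j)$, such that
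$c_{ij}^{-a_{ij},0}\ne0$, and $c_{ij}^{rs}=0$ if $\pa(i)r$ is odd.

\begin{definition}[\cite{KKT16}]
Let $|\beta|=n$. The $\kk$-algebra $R(\beta)$ is generated by orthogonal idempotents $e(\nu)$
$(\nu\in I^\beta)$ with sum $1$, and by $x_1,\dots,x_n,\tau_1,\dots,\tau_{n-1}$. They satisfy
$x_ke(\nu)=e(\nu)x_k$ and $\tau_ke(\nu)=e(s_k\nu)\tau_k$. Moreover, with $\pa_k=\pa(\nu_k)$, the
following relations hold after right multiplication by $e(\nu)$:
\begin{gather*}
x_kx_l=(-1)^{\pa_k\pa_l}x_lx_k\ \ (k\ne l),\qquad
\tau_kx_l=(-1)^{\pa_k\pa_{k+1}\pa_l}x_l\tau_k\ \ (l\ne k,k+1),\\
\tau_kx_{k+1}-(-1)^{\pa_k\pa_{k+1}}x_k\tau_k
=x_{k+1}\tau_k-(-1)^{\pa_k\pa_{k+1}}\tau_kx_k=\delta_{\nu_k\nu_{k+1}},\\
\tau_k^2=\cQ_{\nu_k\nu_{k+1}}(x_k,x_{k+1}),\qquad
\tau_k\tau_l=(-1)^{\pa_k\pa_{k+1}\pa_l\pa_{l+1}}\tau_l\tau_k\ \ (|k-l|>1),\\
\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k=\delta_{\nu_k\nu_{k+2}}
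\begin{cases}\Delta/(x_{k+2}-x_k)&\text{if }\pa_k=0,\\
(-1)^{\pa_{k+1}}(x_{k+2}-x_k)\,\Delta/(x_{k+2}^2-x_k^2)&\text{if }\pa_k=1,\end{cases}
\end{gather*}
where $\Delta=\cQ_{\nu_k\nu_{k+1}}(x_{k+2},x_{k+1})-\cQ_{\nu_k\nu_{k+1}}(x_k,x_{k+1})$. The degrees
of $e(\nu)$, $x_ke(\nu)$ and $\tau_ke(\nu)$ are $1$, $t_{\nu_k}$ and $\theta_{\nu_k\nu_{k+1}}$.

For finite $\La$, choose polynomials $a_i(x)\in\kk[x]$, monic of degree $\La_i$, that are
homogeneous of degree $t_i^{\La_i}$ when $x$ has degree $t_i$. The \emph{cyclotomic quotient}
$R^\La(\beta)$ is the quotient of $R(\beta)$ by the two-sided ideal generated by
$a=\sum_\nu a_{\nu_1}(x_1)e(\nu)$. We set $R^\La(0)=\kk$ and $R^\infty(\beta)=R(\beta)$.
\end{definition}

We quote two results.

\begin{proposition}[{\cite[Corollary 3.15]{KKT16}}]\label{prop:PBW}
For any choice of reduced expressions defining $\tau_w$ $(w\in\mathfrak S_n)$, the elements
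$\tau_wx_1^{r_1}\cdots x_n^{r_n}e(\nu)$ form a $\kk$-basis of $R(\beta)$.
\end{proposition}

\begin{proposition}[{\cite[\S2.2]{KL09}, \cite[\S2]{EKL14}}]\label{prop:NH}
The even or odd nilHecke algebra $R(m\al_i)$ is a matrix algebra of size $m!$ over the algebra $C$
of even or odd symmetric polynomials with coefficients in $\kk$. Its matrix units $\bb_{uw}$
$(u,w\in\mathfrak S_m)$ have degree $t_i^{\ell(u)-\ell(w)}$. The algebra
$C\simeq\bb_{11}R(m\al_i)\bb_{11}$ is non-negatively graded, with $C_0=\kk_0$.
\end{proposition}

From now on, $\La$ is finite or $\La=\infty$. Modules are $\Z\times\Z_2$-graded and morphisms
preserve the grading. The group of monomials acts by shifts of the grading. (The parity shift is
often defined with a sign in the action; the parity involution identifies the two versions.) Let
$\Proj(R^\La)$ and $\Rep(R^\La)$ be the direct sums over $\beta$ of the categories of finitely
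generated projective and of finite-dimensional $R^\La(\beta)$-modules.

The algebra $R^\La(\beta)$ is bounded below and finite-dimensional in each degree. We use the usual
consequences: simple modules are finite-dimensional and finite in number up to shift, finitely
generated modules have projective covers, and the covers of the simple modules form a $\Z$-basis of
$[\Proj(R^\La)]$.

Let $\psi$ be the anti-involution fixing the generators; a superscript $\psi$ exchanges left and
right actions by means of it. Set
\[
\langle P,M\rangle=\Dim\bigl(P^\psi\otimes_{R^\La(\beta)}M\bigr)\in\A
\qquad(P\in\Proj(R^\La),\ M\in\Rep(R^\La)).
\]
Write $e(\beta,i^m)$ for the sum of the $e(\nu,i,\dots,i)$ with $\nu\in I^\beta$ and $m$ final
letters $i$. Define
\[
E_iN=e(\beta,i)N,\qquad F_iM=R^\La(\beta+\al_i)e(\beta,i)\otimes_{R^\La(\beta)}M
\]
for an $R^\La(\beta+\al_i)$-module $N$ and an $R^\La(\beta)$-module $M$. Clearly $E_i$ induces an
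operator $e_i$ on $[\Rep(R^\La)]$, and $F_i$ induces an operator $f_i$ on $[\Proj(R^\La)]$. We have
\begin{equation}\label{eq:adj1}
\langle f_iP,M\rangle=\langle P,e_iM\rangle .
\end{equation}

Let $M$ be an $R^\La(\gamma+m\al_i)$-module. The actions of $R(\gamma)$ and $R(m\al_i)$ on $E_i^mM$
supercommute. Put $\bb=e(\gamma)\otimes\bb_{11}$, where $e(\gamma)$ is the unit of $R(\gamma)$, and
$E_i^{\{m\}}M=q_i^{m(m-1)/2}\,\bb M$. Multiplication by $\bb_{w1}$, composed with the parity
involution if $\bb_{w1}$ is odd, identifies $t_i^{\ell(w)}\bb M$ with $\bb_{ww}E_i^mM$. Since
$\sum_wt_i^{\ell(w)}=q_i^{m(m-1)/2}[m]_i!$, we obtain
\begin{equation}\label{eq:div}
E_i^mM\simeq[m]_i!\;E_i^{\{m\}}M .
\end{equation}

\subsection{Simple modules}\label{sec:perfect}
For a module $L\ne0$, put $\eps_i(L)=\max\{m\mid E_i^mL\ne0\}$.

\begin{lemma}\label{lem:top}
If $L$ is simple and $\eps_i(L)=m$, then $E_i^{\{m\}}L$ is simple, and $L$ is determined up to
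isomorphism by $m$ and $E_i^{\{m\}}L$.
\end{lemma}

\begin{proof}
We may assume that $m>0$ and $\La=\infty$. Let $L$ be a module over $R(\beta)$ with
$\beta=\gamma+m\al_i$, and put $r=|\gamma|$ and $e=e(\gamma,i^m)$. Let $A$ be the quotient of
$R(\beta)$ by the $e(\nu)$ such that $\nu$ ends in $m+1$ letters $i$. The simple modules with
$\eps_i=m$ are exactly the simple $A$-modules not killed by $\bb$.

By Proposition~\ref{prop:PBW}, $R(\beta)e$ is the sum of the
$\tau_w\bigl(R(\gamma)\otimes R(m\al_i)\bigr)$, where $w$ is increasing on $\{1,\dots,r\}$ and on
its complement. If $w\ne1$, then $w(r)>r$. In that case, for $\nu$ ending in $m$ letters $i$, the
element $e\tau_we(\nu)$ vanishes unless $\nu_r=i$, and so it is always zero in $A$. Hence $eAe$ is a
quotient of $R(\gamma)\otimes R(m\al_i)$, and $\bb A\bb$ is a quotient of $R(\gamma)\otimes C$.

As for any idempotent, $\bb L$ is a simple $\bb A\bb$-module that determines $L$. Its submodule
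$C_{>0}\bb L$ is proper for degree reasons, hence zero. So $\bb L$ is simple over $R(\gamma)$, and
the action of $R(\gamma)$ determines that of $\bb A\bb$.
\end{proof}

Let $\BB$ be any set of representatives of the simple $R^\La$-modules up to isomorphism and shift.
Let $M^*$ be the $\kk_0$-dual of $M$, made a left module by $\psi$, and let $P_L$ be the projective
cover of $L^*$.

\begin{proposition}\label{prop:basis}\hfill
\begin{enumerate}
\item[(a)] $\{[P_L]\}_{L\in\BB}$ and $\{[L]\}_{L\in\BB}$ are dual $\A$-bases of $[\Proj(R^\La)]$
and $[\Rep(R^\La)]$.
\item[(b)] $\BB$ is a strong perfect basis.
\item[(c)] The operators $f_i^{\{m\}}$ preserve $[\Proj(R^\La)]$, and
$[P_L]\in\sum_{m\ge1}f_i^{\{m\}}[\Proj(R^\La)]$ whenever $\eps_i(L)>0$. In particular,
$[\Proj(R^\La)]$ is generated by $[\kk]$ under the $f_i^{\{m\}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We claim that every homogeneous endomorphism of a simple module $L$, of any degree, is a scalar
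in $\kk_0$. This is clear for $\beta=0$. Otherwise $m=\eps_i(L)>0$ for some $i$. The endomorphism is
determined by its restriction to the simple module $E_i^{\{m\}}L$, so the claim follows by induction.
In particular $L$ is not isomorphic to a nontrivial shift of itself, and both families are
$\A$-bases. They are dual because the $\kk_0$-dual of $P^\psi\otimes M$ is the space of homomorphisms
of all degrees from $P$ to $M^*$.

(b) Fix $i$. Let $L^\tp\in\BB$ be the representative of $E_i^{\{\eps_i(L)\}}L$. By
Lemma~\ref{lem:top}, the pair $(\eps_i(L),L^\tp)$ determines $L\in\BB$. Let $m=\eps_i(L)>0$ and write
$e_i[L]=\sum_Nc_N[N]$, where only $N$ with $\eps_i(N)\le m-1$ occur. Applying $e_i^{\{m-1\}}$ gives
\[
[m]_i\,[L^\tp]=\sum_{\eps_i(N)=m-1}c_Nu_N\,[N^\tp]
\]
with monomials $u_N$. So exactly one $N$ with $\eps_i(N)=m-1$ occurs. It satisfies $N^\tp=L^\tp$,
and $c_N$ is a monomial times $[m]_i$. Conversely, any candidate $N$ for $\tilde e_iL$ must have
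$\eps_i(N)=m-1$ and $N^\tp=L^\tp$. This proves uniqueness, and shows that $L$ is determined by $m$
and $\tilde e_iL$.

(c) By \eqref{eq:adj1}, $f_i^{\{m\}}$ is the transpose of $e_i^{\{m\}}$, which preserves
$[\Rep(R^\La)]$ by \eqref{eq:div}. Let $m=\eps_i(L)>0$. For $N\in\BB$ with $\eps_i(N)\le m$, the
pairing $\langle P_{L^\tp},E_i^{\{m\}}N\rangle$ is a monomial $u$ if $N=L$, and is zero otherwise.
Hence
\[
f_i^{\{m\}}[P_{L^\tp}]\in u\,[P_L]+\sum_{\eps_i(N)>m}\A\,[P_N].
\]
The second assertion follows by descending induction on $m\le|\beta|$, and the last by induction on
$|\beta|$.
\end{proof}

\subsection{Exactness of cyclotomic induction}
The following lemma is well known (cf.\ \cite{KK12,KKO13}).

\begin{lemma}\label{lem:fin}
If $\La$ is finite, then $R^\La(\beta)$ is a finitely generated $\kk$-module.
\end{lemma}

\begin{proof}
By the graded Nakayama lemma we may assume that $\kk=\kk_0$. By Proposition~\ref{prop:PBW} it then
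suffices to show that every $x_k$ is nilpotent. This holds for $x_1$. Suppose that $x_k^N=0$ with
$N>0$ even, and fix $\nu$. In the algebra $\mathcal P$ generated by the skew-commuting elements
$x_ke(\nu)$ and $x_{k+1}e(\nu)$, with unit $e(\nu)$, the ideal $x_k\mathcal P$ is nilpotent. So it
is enough to find a power of $x_{k+1}e(\nu)$ in this ideal.

If $\nu_k\ne\nu_{k+1}$, then
$x_{k+1}^N\cQ_{\nu_k\nu_{k+1}}(x_k,x_{k+1})e(\nu)=\tau_kx_k^N\tau_ke(\nu)=0$. Modulo $x_k$, the
polynomial $\cQ_{\nu_k\nu_{k+1}}$ is a nonzero multiple of a power of $x_{k+1}$, and we are done.
If $\nu_k=\nu_{k+1}$, then
\[
h:=x_{k+1}^N\tau_ke(\nu)=x_{k+1}^{N-1}e(\nu)+\sum_{r=1}^{N-1}\pm x_{k+1}^{N-1-r}x_k^re(\nu)
\]
lies in $\mathcal P$, so it commutes with $x_{k+1}^N$. Therefore
$h^2=x_{k+1}^Nh\tau_k=x_{k+1}^{2N}\tau_k^2e(\nu)=0$, and $x_{k+1}^{2N-2}e(\nu)\in x_k\mathcal P$.
\end{proof}

The \emph{character} of a finite-dimensional module $M$ is the linear form $\chi_M$ on $\F$ with
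$\chi_M(f_\nu)=\Dim e(\nu)M$. Let $n=|\beta|$, and define an
$(R^\La(\beta+\al_i),R^\La(\beta))$-bimodule by
\[
B_i=\begin{cases}R^\La(\beta+\al_i)e(\beta,i)&\text{if $\La$ is finite},\\
R(\beta+\al_i)e(\beta,i)\big/R(\beta+\al_i)x_{n+1}e(\beta,i)&\text{if }\La=\infty .\end{cases}
\]

\begin{theorem}\label{thm:key}
The right $R^\La(\beta)$-module $B_i$ is finitely generated and projective. For every
finite-dimensional $R^\La(\beta)$-module $M$,
\begin{equation}\label{eq:char}
\chi_{B_i\otimes M}=\chi_M\circ e_i .
\end{equation}
\end{theorem}

\begin{proof}
Put $R'=R(\beta+\al_i)$ and $e=e(\beta,i)$. By Proposition~\ref{prop:PBW}, the right
$R(\beta)$-module $R'e$ is free on the elements $\tau_k\cdots\tau_nx_{n+1}^re$ with
$1\le k\le n+1$ and $r\ge0$. Hence
\begin{equation}\label{eq:X}
X:=R'e\otimes_{R(\beta)}M=\bigoplus_{k=1}^{n+1}\tau_k\cdots\tau_nY,\qquad
Y:=\bigoplus_{r\ge0}x_{n+1}^re\otimes M,
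\end{equation}
and each $\tau_k\cdots\tau_n$ is injective on $Y$. On the part of $Y$ with word $(\mu,i)$, it moves
the last letter $i$ to position $k$ and has degree $\prod_{l\ge k}\theta_{i\mu_l}$. Comparing with
\eqref{eq:der}, we find $\chi_X=(1-t_i)^{-1}\chi_M\circ\partial_i$, where $(1-t_i)^{-1}$ is expanded
as a power series. If $\La=\infty$, passing to $B_i$ keeps only the terms with $r=0$, and both
assertions follow. Assume now that $\La$ is finite, so that $B_i\otimes M=F_iM=X/R'aX$.

\smallskip
\emph{Step 1: a presentation of $F_iM$.}
On each $e(\nu)$, the element $a$ commutes up to sign with all $x_l$ and with
$\tau_2,\dots,\tau_n$. This has two consequences. First, $aX$ is stable under the subalgebra $H$
generated by these elements and the $e(\nu)$. Since $R'=\sum_{k=1}^{n+1}\tau_{k-1}\cdots\tau_1H$ by
Proposition~\ref{prop:PBW}, we get $R'aX=\sum_k\tau_{k-1}\cdots\tau_1aX$. Second, as $aM=0$, the
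element $a$ kills all summands with $k\ge2$ in \eqref{eq:X}, so $aX=a\tau_1\cdots\tau_nY$. Thus we
have an exact sequence of vector spaces, natural in $M$,
\[
Y^{\oplus(n+1)}\xrightarrow{\ \Phi\ }X\longrightarrow F_iM\longrightarrow0,\qquad
\Phi(y_1,\dots,y_{n+1})=\sum_{k=1}^{n+1}\tau_{k-1}\cdots\tau_1\,a\,\tau_1\cdots\tau_n\,y_k .
\]

\emph{Step 2: $\Phi$ is injective.}
The element $x_{n+1}^2e$ commutes with $R(\beta)$. So right multiplication by it on $R'e$ induces an
$R'$-linear endomorphism $\zeta$ of $X$ that preserves $Y$, and $\Phi$ is $\kk_0[\zeta]$-linear. By
\eqref{eq:X}, both $Y^{\oplus(n+1)}$ and $X$ are free over $\kk_0[\zeta]$ of rank $2(n+1)\dim M$.
The cokernel $F_iM$ is finite-dimensional by Lemma~\ref{lem:fin}. Hence $\det\Phi\ne0$, and $\Phi$
is injective.

\smallskip
\emph{Step 3: the character.}
On the part of $Y$ with word $(\mu,i)$, the $k$-th component of $\Phi$ moves the last letter to
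position $k$ and has degree $t_i^{\La_i}\theta_i(\beta)\prod_{l<k}\theta_{i\mu_l}$. By Step 2 and
\eqref{eq:der}, the image of $\Phi$ therefore has character
$(1-t_i)^{-1}t_i^{\La_i}\theta_i(\beta)\,\chi_M\circ\partial_i^*$. Subtracting this from $\chi_X$ and
using \eqref{eq:D} gives \eqref{eq:char}.

\smallskip
\emph{Step 4: projectivity.}
Both $X$ and $Y$ are exact functors of $M$. By Step 2 and the snake lemma, $F_i$ is exact on
finite-dimensional modules. By Lemma~\ref{lem:fin}, $B_i$ is finitely generated over
$A=R^\La(\beta)$; let $P\to B_i$ be its projective cover as a right module. The map
$P\otimes_AM\to B_i\otimes_AM$ is bijective for simple $M$, and hence, by exactness, for all
finite-dimensional $M$. Taking $M=A/\kk_{\ge N}A$ shows that the kernel of $P\to B_i$ lies in
$\kk_{\ge N}P$ for every $N$. So the kernel is zero.
\end{proof}

We can now define the two remaining operators: $f_i[M]=[B_i\otimes M]$ on $[\Rep(R^\La)]$, and
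$e_i[P]=[B_i^\psi\otimes P]$ on $[\Proj(R^\La)]$. For finite $\La$ they are induced by $F_i$ and
$E_i$. Associativity of the tensor product gives
\begin{equation}\label{eq:adj2}
\langle e_iP,M\rangle=\langle P,f_iM\rangle .
\end{equation}

\begin{corollary}\label{cor:vanish}\hfill
\begin{enumerate}
\item[(a)] If $\La$ is finite, then $R^\La((\La_i+1)\al_i)=0$.
\item[(b)] Let $i\ne j$ and $b=1-a_{ij}$. Every simple $R(b\al_i+\al_j)$-module $L$ has
$\eps_i(L)>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $m=\La_i+1$. By \eqref{eq:char} and \eqref{eq:rank1}, the module
$F_i^m\kk_0=R^\La(m\al_i)\otimes_\kk\kk_0$ has graded dimension $\chi_{\kk_0}(e_i^mf_i^m)=0$. Now
apply the Nakayama lemma.

(b) Suppose that $E_iL=0$. Then $L=e(i,\dots,i,j)L$, so $\tau_b$ kills $L$, and so does
$\cQ_{ij}(x_b,x_{b+1})$. The subspaces $\kk_{>0}L$ and $x_{b+1}L$ are proper submodules, hence zero.
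Thus $x_b^{b-1}L=0$. Restrict $L$ to $R(b\al_i)$ and twist by the automorphism
$x_k\mapsto x_{b+1-k}$, $\tau_k\mapsto-(-1)^{\pa(i)}\tau_{b-k}$. We obtain a nonzero module killed by
$x_1^{b-1}$. This contradicts (a) for $a_i(x)=x^{b-1}$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}\hfill
\begin{enumerate}
\item[(a)] Let $\La$ be a dominant integral weight. The functors $E_i$ and $F_i$ are exact and
preserve $\Proj(R^\La)$ and $\Rep(R^\La)$. Let $K_i$ act on the summand indexed by $\beta$ as
$t_i^{\langle h_i,\La-\beta\rangle}$. Then $e_i,f_i,K_i$ make both Grothendieck groups into
$\U_{\A}$-modules, and
\[
[\Proj(R^\La)]\simeq\V_{\A}(\La),\qquad [\Rep(R^\La)]\simeq\V_{\A}(\La)^\vee .
\]
\item[(b)] With $e_i'$ acting as $e_i$, the groups $[\Proj(R)]$ and $[\Rep(R)]$ are modules over
$\mathcal B^{\rm low}_{\A}$ and $\mathcal B^{\rm up}_{\A}$ respectively, and as such
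\[
[\Proj(R)]\simeq\U^-_{\A},\qquad [\Rep(R)]\simeq(\U^-_{\A})^\vee .
\]
\item[(c)] These four $\A$-modules are free. Any set of representatives of the simple modules up to
shift is a strong perfect basis of $[\Rep(R^\La)]$, respectively $[\Rep(R)]$.
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions on the functors follow from Theorem~\ref{thm:key}, and (c) is
Proposition~\ref{prop:basis}. For $\La$ finite or $\La=\infty$, consider the $\K$-linear map
\[
\Gamma^\La\colon\F\longrightarrow\K\otimes_{\A}[\Proj(R^\La)],\qquad
f_\nu\longmapsto[R^\La(\beta)e(\nu)]\quad(\nu\in I^\beta).
\]
It commutes with the $f_i$, and it is onto by Proposition~\ref{prop:basis}(c). We have
$\langle\Gamma^\La y,M\rangle=\chi_M(y)$. So \eqref{eq:adj2} and \eqref{eq:char} give
\[
\langle e_i\Gamma^\La y,M\rangle=\chi_{B_i\otimes M}(y)=\chi_M(e_iy)=\langle\Gamma^\La e_iy,M\rangle ,
\]
that is, $\Gamma^\La$ commutes with the $e_i$. Its kernel $N^\La=\bigcap_M\Ker\chi_M$ is thus a
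graded left ideal, stable under the $e_i$, and zero in height $0$. Moreover
$N^\infty\subset N^\La$.

We show that $N^\infty$ contains the Serre ideal. It is a right ideal, since
$\chi_M(yf_i)=\chi_{M'}(y)$, where $M'=\sum_\nu e(i,\nu)M$ is regarded as a module through the
generators not involving the first letter. It remains to see that $S_{ij}\in N^\infty$, and for
this we may fix $\pi=\pm1$. Put $b=1-a_{ij}$ and $\beta=b\al_i+\al_j$. By
Corollary~\ref{cor:vanish}(b) and Proposition~\ref{prop:basis}(c), we have
$\Gamma^\infty(\F_\beta)=f_i\Gamma^\infty(\F_{\beta-\al_i})$. Since $\dim\F_\beta=b+1$ and
$\dim\F_{\beta-\al_i}=b$, it follows that $N^\infty_\beta\ne0$. On the other hand, $N^\infty$ lies
in the radical of the form on $\F$, by \eqref{eq:adj} and its stability under the $\partial_k$. By
Theorem~\ref{thm:sing} this radical is the Serre ideal, whose component of weight $\beta$ is spanned
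by $S_{ij}$. Hence $S_{ij}\in N^\infty$.

For finite $\La$ we also have $f_i^{\La_i+1}\in N^\La$, by Corollary~\ref{cor:vanish}(a). So in both
cases $\Gamma^\La$ factors through $V(\La)$. A nonzero vector of minimal height in the kernel of the
induced map would be killed by all $e_i$, contrary to Theorem~\ref{thm:sing}. We conclude that
\[
V(\La)\xrightarrow{\ \sim\ }\K\otimes_{\A}[\Proj(R^\La)],
\]
compatibly with $e_i$, $f_i$ and, for finite $\La$, with $K_i$.

By Proposition~\ref{prop:basis}(c), this isomorphism carries $\U^-_{\A}v$ onto $[\Proj(R^\La)]$.
For $\La=\infty$ this is the first isomorphism in (b). For finite $\La$, the group $[\Proj(R^\La)]$
is stable under $K_i^{\pm1}$. It is also stable under $e_i^{\{m\}}$, because $E_i^{\{m\}}P$ is a
shifted summand of the projective module $E_i^mP$ and \eqref{eq:div} holds. Hence
$\U^-_{\A}v=\U_{\A}v$, which gives the first isomorphism in (a).

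Finally, $[\Rep(R^\La)]$ is the graded $\A$-dual of $[\Proj(R^\La)]$ by
Proposition~\ref{prop:basis}(a), and the non-degenerate form on $V(\La)$ identifies the graded dual
of $\U^-_{\A}v$ with $\V_{\A}(\La)^\vee$ or $(\U^-_{\A})^\vee$. On both sides transposition exchanges
$e_i$ and $f_i$, by \eqref{eq:adj1} and \eqref{eq:adj2}, and for finite $\La$ it fixes $K_i$. This
gives the remaining two module structures and isomorphisms.
\end{proof}

The surjectivity of $\Gamma^\infty$ also yields the following.

\begin{corollary}
The class of $M$ in $[\Rep(R)]$ is determined by $\chi_M$. In particular, simple modules with the
same character are isomorphic.
\end{corollary}

\begin{remark}
The representatives used in \cite{KKO14} are the quasi-self-dual ones, that is, those for which
$L^*$ is isomorphic to $L$ or to its parity shift. Such representatives exist, so that
Theorem~\ref{thm:main}(c) applies to them. Indeed, $E_i$ commutes with duality, and the substitution
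$q\mapsto q^{-1}$ multiplies $[m]_i$ by a power of $\pi$. By \eqref{eq:div}, Lemma~\ref{lem:top} and
induction on the height, every simple module therefore satisfies $L^*\simeq q^{2r}\pi^\epsilon L$
for some $r$ and $\epsilon$. Then $q^rL$, and no other shift of the $\Z$-grading of $L$, is
quasi-self-dual.
\end{remark}

\end{document}
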